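\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dh}{\widehat{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\rea}{\operatorname{Re}}

\title[A criterion for hypercyclicity of Toeplitz operators]{A criterion for hypercyclicity of Toeplitz operators with piecewise smooth symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the hypercyclic Toeplitz operators on $H^2$ whose symbols are continuous and piecewise smooth, with critical points of finite order. The symbol curve may intersect and retrace itself in an arbitrary way. We also determine which curves carry a hypercyclic operator, describe the closure of the set of continuous hypercyclic symbols, and show that one flat point can destroy the criterion.
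\end{abstract}

\maketitle

\section{Introduction and Main Results}

The first hypercyclic operator on a Hilbert space, Rolewicz's multiple of the backward shift, is a Toeplitz operator on the Hardy space $H^2$. Godefroy and Shapiro \cite{gs} settled the case of antianalytic symbols. Shkarin did the same for the symbols $a\bar z+b+cz$ and asked for a characterization of all hypercyclic Toeplitz operators $T_F$ in terms of $F$ \cite[Question 5.9]{sh}. Baranov and Lishanskii \cite{bl} related this problem to the valence of $F$ when its antianalytic part is a polynomial. Rational antianalytic parts, and some symbols of varying valence, were treated in \cite{abcl}.

The most general results for smooth symbols are due to Fricain, Grivaux and Ostermann \cite{fgo}. On $H^2$ they assume that $F\in C^{1+\eps}$ with $\eps>1/2$, that $F'\ne0$, and that the symbol curve consists of finitely many arcs which are disjoint or coincide. Using Yakubovich's similarity model \cite{y1,y2}, they obtain necessary conditions and sufficient conditions, which agree for several types of curves.

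In this paper we solve Shkarin's problem for piecewise smooth symbols, with no assumption on the self-intersections of the curve. The criterion involves an index which is defined on the curve as well as off it.
\medskip

We write $\D$ for the unit disc, $\T$ for the unit circle, and $\Dh=\C\setminus\overline\D$. Let $F\in C(\T)$ and $\gamma(t)=F(e^{it})$. We call $F$ \emph{admissible} if there is a finite, possibly empty, set $Z\subset\T$ such that:
\begin{itemize}
\item for some $\eps\in(0,1)$, the function $\gamma$ is of class $C^{1+\eps}$ on the closure of each interval where $e^{it}\notin Z$, and $\gamma'\neq0$ in the interval itself;
\item if $e^{it_0}\in Z$, then on each side of $t_0$ the ratio $\gamma'(t)/|t-t_0|^a$ has a finite nonzero limit for some $a\ge0$.
\end{itemize}
Every $C^\infty$ symbol without flat points (points where all derivatives of $\gamma$ vanish) is admissible. So are all nonconstant rational symbols and all symbols of \cite{fgo}.

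Put $\Gamma=F(\T)$ and $S=F(Z)$. On $\Gamma$, ``almost every'' refers to length. For $\la\notin S$ define the \emph{index}
\begin{equation}\label{nu}
\nu(\la)=-\wind\frac{F(z)-\la}{\prod_{\zeta\in F^{-1}(\la)}(1-\zeta/z)}.
\end{equation}
Thus $-\nu(\la)$ is the winding number of the curve about $\la$, after each passage through $\la$ has been replaced by a small detour leaving $\la$ on the left. In particular, $\nu$ does not change under reparametrization.

At all but countably many $\la\in\Gamma$ the arcs through $\la$ have a common tangent. Such a point has two \emph{sides}, and each side $s$ lies in a definite component of $\C\setminus\Gamma$. Put
$$
Q_s(z)=\prod(1-z/\zeta),
$$
where the product is over those $\zeta\in F^{-1}(\la)$ for which $s$ lies to the right of the corresponding oriented arc. On the side $s$ the index equals $\nu(\la)+\deg Q_s$.

Let $\Po_n$ be the space of polynomials of degree less than $n$. Consider families $u$ of linear functionals $u(\la)$ on $\Po_{\nu(\la)}$, $\la\notin\Gamma$. We say that $u\in\E$ if two conditions hold. First, in each component $\Omega$ of $\C\setminus\Gamma$ the functions $u_j(\la)=u(\la)[z^j]$, $0\le j<\nu(\Omega)$, belong to the Smirnov class $E^2(\Omega)$, and
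$$
\|u\|^2=\sum_{\Omega,j}\|u_j\|_{E^2(\Omega)}^2<\infty .
$$
Second, for almost every $\la\in\Gamma$ the boundary values of $u$ on its two sides $s,s'$ satisfy
\begin{equation}\label{rh}
u(s)[Q_sp]=u(s')[Q_{s'}p],\qquad p\in\Po_{\nu(\la)}.
\end{equation}
This is a homogeneous Riemann--Hilbert problem whose only data are the curve and $F^{-1}$.

\begin{theorem}\label{main}
For an admissible symbol $F$ the following are equivalent.

\smallskip\noindent
1. $T_F$ is hypercyclic.

\noindent
2. $T_F$ is mixing, chaotic and frequently hypercyclic.

\noindent
3. The eigenvectors of $T_F$ with eigenvalues in $\D$ are complete in $H^2$, and so are those with eigenvalues in $\Dh$.

\noindent
4. The following two conditions hold:

$(a)$ $\nu\ge0$ everywhere off $\Gamma$ and almost everywhere on $\Gamma$;

$(b)$ no nonzero $u\in\E$ vanishes throughout $\D\setminus\Gamma$ or throughout $\Dh\setminus\Gamma$.
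\end{theorem}

Condition $(b)$ depends on the parametrization (Remark \ref{ex}), so no criterion can be stated in terms of the curve alone. Our second result shows that this dependence is exceptional. Consider the open set
$$
\Sigma=\{\la\notin S:\ \nu(\la)\ge1\}.
$$

\begin{theorem}\label{geo}
Let $F$ be admissible.

\smallskip\noindent
1. If $T_F$ is hypercyclic, then $(a)$ holds and

$(c)$ every connected component of $\Sigma$ intersects $\T$.

\smallskip\noindent
2. If $(a)$ and $(c)$ hold, then $T_{F\circ\chi}$ is hypercyclic for all $\chi$ in a dense $G_\delta$ subset of the group of orientation preserving $C^\infty$ diffeomorphisms of $\T$. If also $\nu\le1$, then $T_F$ itself is hypercyclic.
\end{theorem}

This gives a Toeplitz counterpart of Herrero's description \cite{he} of the limits of hypercyclic operators. It concerns arbitrary continuous symbols.

\begin{corollary}\label{cont}
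Let $\mathcal C$ be the set of $F\in C(\T)$ such that $\wind(F-\la)\le0$ for all $\la\notin F(\T)$ and $\sigma(T_F)\cap\T\neq\emptyset$. The continuous symbols of hypercyclic Toeplitz operators form a dense $G_\delta$ subset of $\mathcal C$ in the uniform norm.
\end{corollary}

Flat points cannot be allowed in Theorem \ref{main}, even for a Jordan curve.

\begin{theorem}\label{flat}
There is an injective negatively oriented $F\in C^\infty(\T)$, with only one critical point, such that the domain bounded by $F(\T)$ intersects $\T$ and $T_F^*$ has an eigenvalue. In particular, $T_F$ is not hypercyclic.
\end{theorem}

For the symbols covered by Yakubovich's theorem, the space $\E$ and the model of Proposition \ref{model} are his, and Theorem \ref{main} can be deduced from his model. An inversion formula for the model also appears in \cite{y1}. We give an independent proof, in which the estimates do not depend on the pattern of self-intersections and deteriorate only polynomially near corners and cusps. The passage from a model to hypercyclicity is in the spirit of \cite{fmm}. Analytic continuation of $F^{-1}$ as an obstruction goes back to \cite{fgo}; see also \cite{fgoy}.

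\section{Preliminaries}

An operator is \emph{hypercyclic} if it has a dense orbit. We refer to \cite{gp} for the other dynamical notions. By the Godefroy--Shapiro criterion \cite[Theorem 3.1]{gp}, Statement 3 of Theorem \ref{main} implies that $T_F$ is mixing, hence hypercyclic. If, in addition, the eigenvectors whose eigenvalues are roots of unity are complete, then $T_F$ is chaotic. By a theorem of Bayart and Grivaux \cite{bg}, a Hilbert space operator is frequently hypercyclic if, for every $D\subset\T$ of full measure, its eigenvectors with eigenvalues in $D$ are complete. The classical facts on Hardy spaces used below can be found in \cite{du,ga}.

Recall that $T_Ff=P_+(Ff)$. We use the bilinear pairing $\langle f,g\rangle=\sum_{n\ge0}\hat f(n)\hat g(n)$. When $g$ is a polynomial, it makes sense for every $f$ analytic in $\D$. The transpose of $T=T_F$ is
$$
A=T_G,\qquad G(z)=F(\bar z).
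$$
It is antiunitarily equivalent to $T^*$.

\begin{lemma}\label{obs}
Let $0\ne g\in H^2$. If the sequence $A^ng$ is bounded, or if $g=A^ng_n$ for a bounded sequence $g_n$, then $T$ is not hypercyclic. In particular, this is the case when $A$ has an eigenvalue.
\end{lemma}

\begin{proof}
In the first case $\langle T^nf,g\rangle$ is bounded for every $f$. In the second, $|\langle f,g\rangle|\le C\|T^nf\|$ for all $n$, so $g$ annihilates every hypercyclic vector. But the hypercyclic vectors of a hypercyclic operator are dense.
\end{proof}

For the rest of this section $F$ is admissible. The direction of $\gamma'$ has one-sided limits everywhere. So $\T$ can be cut into $N$ closed arcs, which we call \emph{monotone}, on each of which $\rea(\bar\omega\gamma')\ge|\gamma'|/2$ for some constant $\omega\in\T$. The image of a monotone arc is a Lipschitz graph. Hence every point has at most $N$ preimages, and the length of $\Gamma$ in a disc of radius $r$ is at most $Cr$. A graph which avoids $\la$ also avoids a ray from $\la$, and therefore
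\begin{equation}\label{osc}
\operatorname*{osc}_{[0,2\pi]}\ \arg(\gamma(t)-\la)\le2\pi N,\qquad\la\notin\Gamma.
\end{equation}

Near a point of $\Gamma\setminus S$ the curve is a finite union of $C^1$ graphs over one line. Transversal intersections of two such graphs are isolated, which justifies the definition of sides. Let $\partial$ be the set of all sides, equipped with arclength. In integrals over $\partial$, the letter $\la$ denotes the base point of the side $s$, and $d\la$ is oriented so that $s$ lies on the left. The two sides of a point have opposite orientations, so
\begin{equation}\label{cancel}
\int_\partial h(\la)\,d\la=0\quad\text{if $h\in L^1$ depends only on the base point.}
\end{equation}

A bounded component $\Omega$ of $\C\setminus\Gamma$ is simply connected, and its boundary has finite length. Its Riemann map $\psi$ therefore has $\psi'\in H^1$ and is conformal at almost every point of $\T$ (see \cite[Chapters 6 and 10]{po}). Up to null sets, $\psi$ identifies $\T$ with the set of sides lying in $\Omega$. The class $E^2(\Omega)=\{v:(v\circ\psi)\sqrt{\psi'}\in H^2\}$ is normed by the $L^2$ norm of the boundary values and contains $H^\infty(\Omega)$. Cauchy's theorem and formula hold for its elements, and a nonzero element is nonzero at almost every side. In particular, $\E$ is a Hilbert space.
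\medskip

We first factor $F-\la$ uniformly across the curve. Fix $L>1+\|F\|_\infty$ and put $\delta(\la)=\min(1,\operatorname{dist}(\la,S))$, with $\delta=1$ if $S=\emptyset$. A quantity attached to a point $\la\notin S$, $|\la|\le L$, is called \emph{moderate} if it is at most $C\delta(\la)^{-C}$, where $C$ depends only on $F$ and $L$.

\begin{proposition}\label{loc}
Every $\la_0\notin S$, $|\la_0|\le L$, is the centre of a disc $B$ of radius $r\le\delta(\la_0)/8$, with $1/r$ moderate, such that
\begin{equation}\label{chart}
F(z)-\la=z^{-\nu_0}x_\la(z)\,y_\la(\bar z)\prod_{j=1}^k\Big(1-\frac{\zeta_j(\la)}z\Big),\qquad z\in\T,\ \la\in B.
\end{equation}
Here $0\le k\le N$, $\nu_0\in\mathbb Z$, and:

$(i)$ each $\zeta_j$ is an orientation preserving $C^1$ diffeomorphism of $B$ onto a subset of $\{1/2<|z|<2\}$; the Lipschitz constants of $\zeta_j$ and of its inverse map are moderate, and so is $|\zeta_i-\zeta_j|^{-1}$ for $i\neq j$;

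$(ii)$ $x_\la,y_\la$ are invertible elements of the disc algebra which depend continuously on $\la$, $x_\la(0)=1$, and the $C^\eps(\overline\D)$ norms of $x_\la^{\pm1}$, $y_\la^{\pm1}$ are moderate.
\end{proposition}

\begin{proof}
By Whitney's theorem, $\gamma$ extends from each closed interval of smoothness to a $C^{1+\eps}$ function of a complex variable whose $\bar\partial$-derivative vanishes on that interval. This gives local extensions $\widetilde F$ of $F$. Write $F'(e^{it})=\gamma'(t)/(ie^{it})$ and $\delta=\delta(\la_0)$.

If $z\in\T$ and $|F(z)-\la_0|<\delta/2$, then $\operatorname{dist}(z,Z)\ge c\delta$, so $1/|F'(z)|$ is moderate. Hence we can choose $\rho<1/10$, with $1/\rho$ moderate, such that for every such $z$ the disc $D(z,4\rho)$ misses $Z$, and in this disc the differential of $\widetilde F$ differs from multiplication by $F'(z)$ by at most $|F'(z)|/10$. Then choose $r\le\delta/8$, with $1/r$ moderate, such that $r\le\rho|F'(z)|/100$ for all these $z$.

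Two points of the set $\{z\in\T:|F(z)-\la_0|<2r\}$ are either less than $\rho/10$ apart or at least $4\rho$ apart. In the second case they lie on different monotone arcs. So this set splits into $k\le N$ clusters. Take a point $z_j$ in each cluster and let $\zeta_j$ be the local inverse of $\widetilde F$ near $z_j$. It maps $B=D(\la_0,r)$ into $D(z_j,\rho/10)$, and $(i)$ follows.

For $z\in\T\cap D(z_j,2\rho)$ and $\zeta=\zeta_j(\la)$, put $z_\tau=\zeta+\tau(z-\zeta)$. Then
$$
\frac{F(z)-\la}{z-\zeta}=\int_0^1\partial\widetilde F(z_\tau)\,d\tau+\frac{\overline{z-\zeta}}{z-\zeta}\int_0^1\bar\partial\widetilde F(z_\tau)\,d\tau .
$$
Both integrals are $C^\eps$ functions of $(z,\zeta)$, and the second is $O(|z-\zeta|^\eps)$. So the left side is $C^\eps$ in $(z,\zeta)$. Its modulus is at least $|F'(z_j)|/2$. Outside the discs $D(z_j,\rho)$ we have $|F(z)-\la|\ge r$. Consequently,
$$
e_\la(z)=z^{\nu_0}(F(z)-\la)\prod_j(1-\zeta_j(\la)/z)^{-1}
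$$
is continuous and nonvanishing on $B\times\T$. Choose $\nu_0$ so that $\wind e_\la=0$. By \eqref{osc}, applied on the dense set $B\setminus\Gamma$, both $|\nu_0|$ and the oscillation of $\arg e_\la$ are bounded by a constant. The $C^\eps(\T)$ norms of $e_\la^{\pm1}$ are moderate.

A real function with oscillation at most $C$ and $C^\eps$ seminorm at most $M$ has conjugate function bounded by $C'\log(2+M)$; to see this, split the conjugation integral at distance $(2+M)^{-1/\eps}$. Let $\log x_\la$ be the part of $\log e_\la$ with positive frequencies, and let $y_\la(\bar z)=e_\la(z)/x_\la(z)$. Since
$$
2\log|x_\la|=\log|e_\la|-\int_\T\log|e_\la|\,dm-\widetilde{\arg e_\la},
$$
the uniform norms of $x_\la^{\pm1},y_\la^{\pm1}$ are moderate. The H\"older bounds follow because $P_+$ is bounded on $C^\eps$. Finally, $\la\mapsto e_\la$ is continuous in $C^{\eps/2}$, which gives the continuity of $x_\la$ and $y_\la$.
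\end{proof}

For $\la\in B$ let $J=J(\la)=\{j:|\zeta_j(\la)|>1\}$, and put
$$
X_\la(z)=x_\la(z)\prod_{j\in J}(1-z/\zeta_j),\qquad
Y_\la(z)=y_\la(z)\prod_{j\in J}(-\zeta_j)\prod_{j\notin J}(1-\zeta_jz).
$$
Then $\nu(\la)=\nu_0+|J(\la)|$, so $\nu$ is lower semicontinuous, and on $\T$
\begin{equation}\label{fac}
F-\la=z^{-\nu(\la)}X_\la(z)Y_\la(\bar z),\qquad G-\la=z^{\nu(\la)}X_\la(\bar z)Y_\la(z).
\end{equation}
The function $X_\la$ is the normalized analytic Wiener--Hopf factor of the quotient in \eqref{nu}. Hence $X_\la$ and $Y_\la$ do not depend on $B$, they are defined for all $\la\notin S$, and they are analytic in $\la$ off $\Gamma$.

The function $X_\la$ is invertible in the disc algebra even when $\la\in\Gamma$. By \eqref{fac},
\begin{equation}\label{eig}
p/X_\la\in\ker(T-\la),\qquad p\in\Po_{\nu(\la)},\ \la\notin S.
\end{equation}
Each eigenvector $p/X_{\la_0}$ extends to a continuous field of eigenvectors near $\la_0$, namely to $p\,x_\la^{-1}\prod_{j\in J(\la_0)}(1-z/\zeta_j(\la))^{-1}$.

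We have $|\zeta_j|>1$ to the right of the arc $\{|\zeta_j|=1\}$. So the nontangential limits of $X$ and $Y$ on a side $s$ of $\la$ are
\begin{equation}\label{side}
X_s=Q_sX_\la,\qquad Y_s=Y_\la/Q_s^*,\qquad\text{where } Q_s^*(z)=z^{\deg Q_s}Q_s(1/z).
\end{equation}

By Proposition \ref{loc}, the quantities
$$
\|X_\la\|_\infty,\qquad\frac{(1-|a|)^N}{|X_\la(a)|},\qquad\frac{(1-|a|)^N}{|Y_\la(a)|},\qquad\Big|\frac{Y_\la(z)}{Y_\la(\tau z)}\Big|
$$
are moderate, uniformly in $a\in\D$, $z\in\T$ and $0<\tau<1$. Put $q(\la)=\prod_{\sigma\in S}(\la-\sigma)^K$. We take $K$ so large that $q$ times any one or two of these quantities is bounded, and that the next proposition holds.

\begin{proposition}\label{emb}
If $K$ is large enough, then for all polynomials $g$ and $0\le j<N$,
$$
\int_\partial|q(\la)|^2\Big(|\langle z^j/X_s,g\rangle|^2+|\langle z^j/Y_\la,g\rangle|^2\Big)|d\la|\le C\|g\|_2^2 .
$$
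\end{proposition}

\begin{proof}
The set $\{\la\in\Gamma:2^{-n-1}<\delta(\la)\le2^{-n}\}$ can be covered by $C2^{Cn}$ discs $B$ from Proposition \ref{loc} with centres in this set. So it suffices to bound the integral over one disc, without the factor $q$, by $M\|g\|_2^2$. Here and below $M$ denotes various moderate constants.

By partial fractions, each of $z^j/X_s$ and $z^j/Y_\la$ is either bounded by $M$ or is a sum of at most $N$ terms $b(z)/(1-\eta z)$. In such a term $\|b\|_{C^\eps(\overline\D)}\le M$, $|\eta|\le1$, and $\eta$ is $\zeta_i(\la)$ or $1/\zeta_i(\la)$ for some $i$. Subtract $b(\bar\eta)$ from $b$ and use $|z-\bar\eta|=|1-\eta z|$ on $\T$. This gives
$$
\Big|\Big\langle\frac b{1-\eta z},g\Big\rangle\Big|\le M|g(\eta)|+M\int_\T|1-\eta z|^{\eps-1}|g(\bar z)|\,dm(z).
$$
Fix one of the finitely many maps $\la\mapsto\eta$, and let $\mu$ be the image under it of arclength on the set where $|\eta|\le1$. By $(i)$, the $\mu$-measure of any disc of radius $t$ is at most $Mt$. Carleson's embedding theorem now bounds the first term in $L^2(\mu)$. Schur's test bounds the second, since the integrals of the kernel $|1-\eta z|^{\eps-1}$ against $dm(z)$ and against $d\mu(\eta)$ are at most $M$.
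\end{proof}

Let $w=(w_s)_{s\in\partial}$ be a measurable family in $\Po_N$ with $\|w\|^2=\int_\partial\|w_s\|_2^2\,|d\la|<\infty$. Put
$$
I(w)(a)=\frac1{2\pi i}\int_\partial q(\la)\frac{w_s(a)}{Y_\la(a)}\,d\la,\qquad a\in\D.
$$

\begin{proposition}\label{syn}
We have $\|I(w)\|_2\le C\|w\|$ and
\begin{equation}\label{comm}
AI(w)=I(\la w)+\frac1{2\pi i}\int_\partial q(\la)\,P_+\big(z^{\nu(\la)}X_\la(\bar z)w_s(z)\big)\,d\la .
\end{equation}
\end{proposition}

\begin{proof}
The estimate is dual to Proposition \ref{emb}. For $0<\tau<1$, the function $I(w)(\tau z)$ is the Bochner integral in $H^2$ of $q(\la)w_s(\tau z)/Y_\la(\tau z)$. By \eqref{fac},
$$
(G-\la)\frac{w_s(\tau z)}{Y_\la(\tau z)}=z^{\nu(\la)}X_\la(\bar z)\frac{Y_\la(z)}{Y_\la(\tau z)}\,w_s(\tau z).
$$
Multiply by $q$, apply $P_+$, integrate, and let $\tau\to1$. By the choice of $q$, dominated convergence gives \eqref{comm}.
\end{proof}

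Finally, we exclude eigenvalues of $A$, including those in $S$.

\begin{proposition}\label{noeig}
If $\nu\ge0$ off $\Gamma$, then $A$ has no eigenvalues.
\end{proposition}

\begin{proof}
After adding a constant to $F$, suppose that $Ag=0$, $g\ne0$. Then $Gg=\bar z\bar h$ for some nonzero $h\in H^2$.

The function $G$ has finitely many zeros $\xi_j$, and $G/|G|$ has one-sided limits at each of them. Choose $\omega\in\T$ different from all these limits. For small $t>0$ we have $t\omega\notin\Gamma$, and $n=\wind(G-t\omega)=\nu(t\omega)\ge0$ does not depend on $t$. In a fixed neighbourhood of $\xi_j$, the function $G-t\omega$ omits the ray $[0,\infty)\omega$. Let $t\to0$ in a continuous argument of $z^{-n}(G-t\omega)$. We obtain $G=|G|z^ne^{i\theta}$, where $\theta$ is continuous except for jumps of size less than $2\pi$ at the points $\xi_j$.

Write $\theta=\theta_0+\sum_j\beta_j\arg(1-\bar\xi_jz)$, with $\theta_0$ continuous and $|\beta_j|<2$. The outer function
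$$
\Psi=e^{i\theta_0-\widetilde{\theta_0}}\prod_j(1-\bar\xi_jz)^{\beta_j}
$$
has argument $\theta$. By Zygmund's theorem its first factor lies in every $H^p$, $p<\infty$. Since $G$ is Lipschitz and $1+\beta_j>-1$, we get $\Psi G\in L^1$. On $\T$,
$$
z^{n+1}\Psi gh=|\Psi G|\,|g|^2\in L^{1/2}.
$$
The left side belongs to the Smirnov class, so it is a function in $H^{1/2}$ with nonnegative boundary values. Such a function is constant \cite{nn}. It vanishes at the origin, so $gh=0$, a contradiction.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of the necessity of $(a)$]
If $\nu(\la)<0$ for some $\la\notin\Gamma$, then $1/Y_\la$ is an eigenvector of $A$ by \eqref{fac}, and Lemma \ref{obs} applies.

Suppose that $\nu<0$ on a set $E\subset\Gamma\setminus S$ of positive length. We may assume that $E\subset\overline\D$ or $E\subset\Dh$. Choose a bounded scalar function $c$ on $\partial$, supported on the sides of points of $E$, such that $I(c)(0)\neq0$. The integral term in \eqref{comm} vanishes for such functions, so $AI(\la^nc)=I(\la^{n+1}c)$. These vectors are bounded for $n\ge0$ in the first case, and for $n\le0$ in the second. By Lemma \ref{obs}, $T$ is not hypercyclic.
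\end{proof}

The rest of the proof is based on the following model. Let $\Lambda$ be the operator of multiplication by $\la$ on $\E$.

\begin{proposition}\label{model}
Let $F$ be admissible and satisfy $(a)$. The formula
\begin{equation}\label{U}
(Ug)(\la)[p]=q(\la)\langle p/X_\la,g\rangle,\qquad p\in\Po_{\nu(\la)},\ \la\notin\Gamma,
\end{equation}
defines a bounded injective operator $U:H^2\to\E$. There is a bounded injective operator $V:\E\to H^2$ such that
$$
UA=\Lambda U,\qquad AV=V\Lambda,\qquad VU=q(A)^2,\qquad UV=q(\Lambda)^2 .
$$
In particular, if $Z=\emptyset$, then $A$ is similar to $\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: the operator $U$.} If $g$ is a polynomial, the functions \eqref{U} are bounded and analytic in each component. By Proposition \ref{emb}, $\|Ug\|\le C\|g\|_2$. By \eqref{side}, for almost every side,
\begin{equation}\label{trace}
(Ug)(s)[Q_sp]=q(\la)\langle p/X_\la,g\rangle,\qquad p\in\Po_{\nu(\la)}.
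\end{equation}
The right side depends only on the base point, so $Ug\in\E$. By continuity, all this extends to every $g\in H^2$. The relation $UA=\Lambda U$ follows from \eqref{eig}.

\smallskip
\emph{Step 2: the operator $V$.} Let $\pi_nf$ be the Taylor polynomial of $f$ of degree less than $n$. For a side $s$ of $\la$ write $\nu=\nu(\la)$ and $d=\deg Q_s$. By $(a)$, $\nu\ge0$ for almost every $s$. Given $u\in\E$, define $w_s\in\Po_d$ by
\begin{equation}\label{w}
\langle h,w_s\rangle=-u(s)\big[\pi_{\nu+d}(z^\nu Q_sh)\big],\qquad h\in H^2,
\end{equation}
and put $Vu=I(w)$. Since $\|w\|\le C\|u\|$, the operator $V$ is bounded.

\smallskip
\emph{Step 3: $VU=q(A)^2$.} Fix $0<|a|<1$ and put $k_a(z)=(1-az)^{-1}$, so that $\langle k_a,g\rangle=g(a)$. For $\la\notin S$ with $\nu(\la)\ge0$ let
$$
R(\la)=\frac{z^{\nu(\la)}k_a}{Y_\la(a)X_\la}.
$$
Since $P_+(Y_\la(\bar z)k_a)=Y_\la(a)k_a$, formula \eqref{fac} gives $(T-\la)R(\la)=k_a$. By \eqref{side}, the limit $R(s)$ of $R$ on a side $s$ satisfies
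$$
R(s)-R(\la)=\frac{z^\nu\big(z^dQ_s^*(a)-Q_s(z)\big)k_a(z)}{Y_\la(a)X_s(z)}.
$$
The expression in parentheses vanishes at $z=1/a$. So the numerator lies in $\Po_{\nu+d}$, and it therefore equals $-\pi_{\nu+d}(z^\nu Q_sk_a)$. Hence, if $g$ is a polynomial and $u=Ug$, then
$$
\frac{w_s(a)}{Y_\la(a)}=q(\la)\langle R(s)-R(\la),g\rangle .
$$
By \eqref{cancel},
$$
(VUg)(a)=\frac1{2\pi i}\int_\partial q(\la)^2\langle R(s),g\rangle\,d\la .
$$
The function $q(\la)^2\langle R(\la),g\rangle$ is analytic off $\Gamma$ and bounded for $|\la|\le L$. By Cauchy's theorem the bounded components contribute nothing, and the contribution of the unbounded one is
$$
-\frac1{2\pi i}\int_{|\la|=L}q(\la)^2\langle(T-\la)^{-1}k_a,g\rangle\,d\la=\langle q(T)^2k_a,g\rangle=(q(A)^2g)(a).
$$

\smallskip
\emph{Step 4: $UV=q(\Lambda)^2$.} Let $u\in\E$, $\mu\notin\Gamma$, $p\in\Po_{\nu(\mu)}$, and $f=p/X_\mu$. Apply \eqref{comm} to $w/(\la-\mu)$ and pair the result with $f$. Since $(T-\mu)f=0$, we get
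\begin{equation}\label{pair}
0=\langle f,Vu\rangle+\frac1{2\pi i}\int_\partial\frac{q(\la)}{\la-\mu}\,\langle h_\la,w_s\rangle\,d\la,\qquad h_\la=P_+(\bar z^{\,\nu}X_\la f).
\end{equation}
Put $t_\la=\pi_\nu(X_\la f)$. Then $X_\la f=t_\la+z^\nu h_\la$, so $X_sf=Q_st_\la+z^\nu Q_sh_\la$. By \eqref{w},
$$
\langle h_\la,w_s\rangle=u(s)[Q_st_\la]-u(s)[\pi_{\nu+d}(X_sf)].
$$
By \eqref{rh} the first term depends only on the base point, so it contributes nothing to \eqref{pair}. The expression $u(s)[\pi_{\nu+d}(X_sf)]$ is the boundary value of
$$
v(\la)=u(\la)[\pi_{\nu(\la)}(X_\la f)].
$$
We have $qv\in\bigoplus_\Omega E^2(\Omega)$, because $qX_\la$ is bounded. Cauchy's formula turns \eqref{pair} into $\langle f,Vu\rangle=q(\mu)v(\mu)=q(\mu)u(\mu)[p]$. Thus $UVu=q^2u$.

\smallskip
By Proposition \ref{noeig}, $q(A)$ is injective, and so is $U$. Clearly $q(\Lambda)$ is injective, and so is $V$. Finally, $UAV=\Lambda q(\Lambda)^2=UV\Lambda$, whence $AV=V\Lambda$.
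\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of Statements 2 and 3 implies Statement 1.

Let $T$ be hypercyclic. We have proved $(a)$. Let $0\ne u\in\E$ and $g=Vu\ne0$. If $u$ vanishes in $\Dh$, then $A^ng=V\Lambda^nu$ is bounded. If $u$ vanishes in $\D$, then the families $\la^{-n}u$ form a bounded sequence in $\E$, and $g=A^nV(\la^{-n}u)$. Both cases contradict Lemma \ref{obs}. This proves $(b)$.

Now assume $(a)$ and $(b)$. If $g$ annihilates all eigenvectors with eigenvalues in $\D$, then $Ug$ vanishes in $\D$. So $Ug=0$ by $(b)$, and $g=0$. The same argument works for $\Dh$. This proves Statement 3.

To obtain Statement 2, it remains to show that the eigenvectors with eigenvalues in a dense set $D\subset\T$ are complete. Suppose that $g$ annihilates them. The eigenvectors \eqref{eig} extend to continuous fields, so $g$ annihilates $p/X_\la$ for all $\la\in\T\setminus S$ and $p\in\Po_{\nu(\la)}$. Hence $u=Ug$ vanishes on every component of $\C\setminus\Gamma$ which meets $\T$. By \eqref{trace}, both members of \eqref{rh} vanish at almost every point of $\Gamma\cap\T$. Therefore $u\mathbf 1_{\D}$ and $u\mathbf 1_{\Dh}$ belong to $\E$. By $(b)$ both are zero, and so $g=0$.
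\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
1. We know that $(a)$ and $(b)$ hold. Let $O$ be a component of $\Sigma$ and $u=(U1)\mathbf 1_O$. Condition \eqref{rh} is void at points outside $\Sigma$, and both sides of a point of $\Sigma$ lie in the same component of $\Sigma$. So $u\in\E$. Also $u\neq0$, since $u_0=q$ in $O\setminus\Gamma$. By $(b)$, $O$ is contained neither in $\D$ nor in $\Dh$, so it meets $\T$.

\smallskip
2. If $\nu\le1$, then $\Sigma\cap\Gamma=\emptyset$, because $\nu$ takes values at least $\nu(\la)+1$ near each $\la\in\Gamma\setminus S$. By $(c)$, every component of $\C\setminus\Gamma$ with $\nu=1$ then meets both $\D$ and $\Dh$, and $(b)$ follows.

In general it is convenient to consider the symbols $F\circ\chi^{-1}$. Call an ordered pair $(\Omega,\Omega')$ of distinct components of $\C\setminus\Gamma$ \emph{adjacent} if the points of $\Gamma\cap\Sigma$ with one side $s$ in $\Omega$ and the other in $\Omega'$ form a set of positive length. For each such pair fix a compact subset $E$ of positive length on which $\nu$ is constant and the zeros of $Q_s$ are given by continuous functions $\zeta_1,\dots,\zeta_d$ of $\la$. For the symbol $F\circ\chi^{-1}$, the polynomial $Q_s$ becomes
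$$
\prod_{j=1}^d\big(1-z/\chi(\zeta_j(\la))\big)=\sum_{l=0}^dc_l^\chi(\la)z^l .
$$
Call $\chi$ \emph{bad} for this pair if there is a nonzero $v\in E^2(\Omega)^{d+1}$ such that
\begin{equation}\label{rel}
\sum_{l=0}^dv_l(s)\,c_l^\chi(\la)=0\quad\text{a.e. on }E.
\end{equation}

\smallskip\noindent
\textbf{Claim.} \emph{The bad diffeomorphisms form a meagre $F_\sigma$ set.}

\smallskip\noindent
\emph{Proof of the Claim.} Let $(\mu_i)$ be a dense sequence in $\Omega$. The set of $\chi$ for which \eqref{rel} has a solution with $\|v\|\le1$ and $\max_{i\le n}|v(\mu_i)|\ge1/n$ is closed, by weak compactness. The bad set is the union of these sets over $n$. It remains to approximate a given $\chi$ by diffeomorphisms which are not bad.

Let $\mathcal N\supset E^2(\Omega)$ be the field of meromorphic functions of bounded type in $\Omega$. Choose disjoint compact sets $E_0,\dots,E_d\subset E$ of positive length. The compact sets $\zeta_j(E_i)$ are pairwise disjoint. We modify $\chi$ in steps $i=0,\dots,d$. At step $i$, consider the $\mathcal N$-linear space of those $v\in\mathcal N^{d+1}$ which satisfy the equation in \eqref{rel} a.e. on $E_0\cup\dots\cup E_{i-1}$. If this space is zero, do nothing. Otherwise take a nonzero element $v$.

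Using smooth cut-off functions, replace $\chi$ by $e^{\mathrm i\theta_j}\chi$ on $\zeta_j(E_i)$, $1\le j\le d$, leaving it unchanged on the sets $\zeta_j(E_{i'})$ with $i'\ne i$. For almost every $\la\in E_i$ we have $v(s)\neq0$. For such $\la$ the sum in \eqref{rel} is a nonzero trigonometric polynomial in $\theta=(\theta_1,\dots,\theta_d)$, because $c_l^\chi$ becomes a nonzero homogeneous polynomial of degree $l$ in the variables $e^{-\mathrm i\theta_j}$. By Fubini's theorem there are arbitrarily small $\theta$ for which $v$ is not a solution on $E_i$. So the dimension of the space of solutions drops. It starts at $d+1$, and after the last step it is zero. The Claim is proved.

\smallskip
There are at most countably many adjacent pairs. Take $\chi$ which is bad for none of them, and let $u$ belong to the space $\E$ of $F\circ\chi^{-1}$. Suppose that $(\Omega,\Omega')$ is adjacent and $u=0$ in $\Omega'$. Condition \eqref{rh} with $p=z^i$ says that $(u_i,\dots,u_{i+d})$ solves \eqref{rel}, for each $0\le i<\nu(E)$. Since $\nu(E)\ge1$ and $\nu(\Omega)=\nu(E)+d$, it follows that $u=0$ in $\Omega$.

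Let $O$ be a component of $\Sigma$, and let $h$ be the indicator of the union of those components of $O\setminus\Gamma$ on which $u\equiv0$. We have shown that $h$ has the same value on both sides of almost every point of $\Gamma\cap O$. Almost every horizontal or vertical line meets $\Gamma$ transversally, in finitely many points, and avoids the exceptional null set. Along such a line $h$ does not jump in $O$. Hence $h$ is a.e. constant in $O$. If $u$ vanishes in $\D$ or in $\Dh$, this constant is $1$ by $(c)$. Thus $(b)$ holds for $F\circ\chi^{-1}$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{ex}
Conditions $(a)$ and $(c)$ do not suffice for every parametrization. Take three negatively oriented triangles $C_0,C_1,C_2$ which meet only at a common vertex. Let $C_0\subset\D$ lie inside $C_1$, and let the interiors of $C_1$ and $C_2$ be disjoint and both meet $\T$. Let $F$ run piecewise linearly through $C_0,C_1,C_0,C_2$ on the four quarters of $\T$, with $F(-z)=F(z)$ on the first quarter.

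Then $\nu=3$ inside $C_0$, $\nu=1$ on the rest of the interiors of $C_1$ and $C_2$, and $\nu=0$ elsewhere (outside $S$). So $(a)$ and $(c)$ hold. On the inner side of $C_0$ we have $Q_s=1-z^2/\zeta^2$. Hence the family given by $u(\la)[p]=p'(0)$ inside $C_0$, and by zero elsewhere, belongs to $\E$. It vanishes in $\Dh$, so $T_F$ is not hypercyclic.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cont}]
If $\wind(F-\la)>0$, then $T_F-\la$ has a nontrivial cokernel. Also, the spectrum of a hypercyclic operator meets $\T$. So hypercyclic symbols lie in $\mathcal C$. They form a $G_\delta$ set by Birkhoff's transitivity theorem.

Let $F\in\mathcal C$ and $\eta>0$. Take a piecewise linear admissible $F_1$ with $\|F-F_1\|_\infty<\eta$. The closed $\eta$-neighbourhood of $F(\T)$ is connected and contains $F_1(\T)$. Cover it by finitely many open discs $D_i$, with centres in it and radii less than $2\eta$, whose boundaries meet $F_1(\T)$. Their union $W$ is connected.

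Insert into $F_1$, on very short parameter intervals, $n$ clockwise turns around each $\partial D_i$. This gives an admissible $F_2$ with $\|F-F_2\|_\infty<6\eta$. Outside a finite set,
$$
\nu_{F_2}=\nu_{F_1}+n\sum_i\mathbf 1_{D_i}.
$$
For large $n$ we get $\nu_{F_2}\ge1$ in $W$, while $\nu_{F_2}(\la)=-\wind(F-\la)\ge0$ outside $W$. So $F_2$ satisfies $(a)$.

The spectrum $\sigma(T_F)$ consists of $F(\T)\subset W$ and the components of its complement with nonzero winding number. Hence $W\cup\sigma(T_F)$ is open and connected, and it differs from the set $\Sigma$ of $F_2$ by a finite set. It meets $\T$, so $(c)$ holds. By Theorem \ref{geo}, $T_{F_2\circ\chi}$ is hypercyclic for some $\chi$ arbitrarily close to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $\phi(z)=\big(\frac{1+z}{1-z}\big)^{1/3}$, $\omega=e^{i\pi/6}$ and $\kappa=-1+4i$. For $0<|t|<\pi$ we have $\phi(e^{it})=\tau\omega^{\pm1}$, where $\tau=|\cot(t/2)|^{1/3}$ and the sign is that of $t$. Define $\alpha,\beta$ by the equations
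$$
\alpha\omega-\overline{\beta\omega}=4\kappa,\qquad\alpha\bar\omega-\overline{\beta\bar\omega}=\kappa .
$$
Then $\alpha=(4+i)(4\omega-\bar\omega)/\sqrt3$, so
$$
\sqrt3\,\rea(\alpha\omega)=4-2\sqrt3>0,\qquad\sqrt3\,\rea(\alpha\bar\omega)=14-\tfrac{\sqrt3}2>0 .
$$
Since $\rea\kappa<0$, we also have $\rea(\beta\omega^{\pm1})>0$. Thus $|e^{-\alpha\phi}|$ and $|e^{-\beta\phi}|$ are at most $e^{-c\tau}$ on $\T$, with $c>0$.

The function $G_0=\exp(\alpha\phi-\overline{\beta\phi})$ equals $e^{4\kappa\tau}$ for $t>0$ and $e^{\kappa\tau}$ for $t<0$. Put $G=G_0$ for small $t>0$, $G=-G_0$ for small $t<0$, and $G(1)=0$. This is a $C^\infty$ function, flat at $t=0$. It parametrizes a simple arc made of the origin and two disjoint logarithmic spirals, and the endpoints can be taken to be antipodal points of a circle containing the arc inside. Join the endpoints outside this circle. We obtain an injective positively oriented $G\in C^\infty(\T)$ with no critical point other than $1$.

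A continuous branch of $\log(G/G_0)$ on $\T\setminus\{1\}$ is H\"older continuous, and it is constant near $1$ on each side. So it can be written as $\psi_++\overline{\psi_-}$, where $\psi_\pm\in H^2$ and $|\psi_\pm(z)|\le C\log(3/|1-z|)$ on $\T$. The outer functions
$$
g=\frac{e^{-\alpha\phi-\psi_+}}{1-z},\qquad h=\frac{e^{-\beta\phi+\psi_-}}{1-z}
$$
are bounded on $\T$, so they belong to $H^\infty$. We have $Gg=-\bar z\bar h$, and hence $T_Gg=0$. Now take $F(z)=RG(\bar z)$, with $R>0$ chosen so that the domain bounded by $F(\T)$ meets $\T$.
\end{proof}

\section{Symbols with polynomial antianalytic part}

We now return to the setting of \cite{bl}. Let $\Phi(z)=p(1/z)+\varphi(z)$, where $p$ is a polynomial of degree $m\ge1$ and $\varphi\in H^\infty$. Assume that $\Phi$ is admissible on $\T$. The argument principle, applied to the quotient in \eqref{nu}, gives
$$
\nu(\la)=m-\#\{z\in\overline\D\setminus\{0\}:\Phi(z)=\la\},\qquad\la\notin S,
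$$
where solutions are counted with multiplicity. So $(a)$ consists of two requirements. The function $\Phi$ must be $m$-valent in $\D$, which is the necessary condition of \cite{bl}. In addition, almost every point of $\Phi(\T)$ must have at most $m$ preimages in $\overline\D$. The set $\Sigma$ consists of the values outside $S$ which are taken fewer than $m$ times.

For admissible symbols, this answers the three questions of \cite{bl}. Question 3, on varying valence, is answered by Theorem \ref{main}. Question 1 asks whether the spectrum of a hypercyclic $T_\Phi$ must meet $\D$. It must: by $(a)$, any side with $\deg Q_s\ge1$ of a point with $\nu\ge0$ lies in $\Sigma$, so $\Sigma\ne\emptyset$, and then $\Sigma\cap\D\neq\emptyset$ by $(c)$. Question 2 concerns univalence up to the boundary when $m=1$. In this case $\nu\le1$, and Theorem \ref{geo} gives the following answer.

\begin{corollary}
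Let $\Phi(z)=c/z+\varphi(z)$, $c\neq0$, be admissible. Then $T_\Phi$ is hypercyclic if and only if $\Phi$ is univalent in $\D\setminus\{0\}$, almost every point of $\Phi(\T)$ has only one preimage on $\T$, and every component of $\C\setminus\Phi(\overline\D\setminus\{0\})$ intersects $\T$.
\end{corollary}

For $\Phi(z)=a/z+b+cz$, the first two conditions hold exactly when $|a|>|c|$, and we recover Shkarin's theorem.

\section{Some open questions}

Shkarin's problem for arbitrary bounded symbols is not settled here. The following cases lie just beyond our method.

\medskip\noindent
\textbf{Question 1.} Does Theorem \ref{main} hold for all locally bi-Lipschitz symbols? The factors $x_\la,y_\la$ in Proposition \ref{loc} may then be unbounded.

\medskip\noindent
\textbf{Question 2.} Is there a hypercyclic Toeplitz operator with a $C^\infty$ symbol for which Statement 3 of Theorem \ref{main} fails? Such a symbol must have a flat point.

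\medskip\noindent
\textbf{Question 3.} What is the criterion for piecewise smooth symbols with jumps? On the segment that fills a jump, $F^{-1}$ is constant. So the reparametrization argument of Theorem \ref{geo} is not available there.

\end{document}
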